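\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator*{\osc}{osc}

\title{Two-phase free boundary problems beyond convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

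\begin{document}
\maketitle

\begin{abstract}
We ask in which domains two-phase minimizers are Lipschitz continuous up to a Neumann boundary. In every dimension we prove the Lipschitz bound when the average distance of the domain from convex sets satisfies a Dini condition. This covers all convex domains and all Lipschitz domains with an exterior $C^{1,\mathrm{Dini}}$ condition, and the Dini condition is sharp. In the plane we give a complete answer: the bound holds in a Lipschitz domain if and only if it holds for harmonic functions with Neumann conditions. In dimensions three and higher this equivalence is false. We construct a $C^1$ domain in which these harmonic functions are $C^1$ up to the boundary, with gradient bounds at all scales, while a two-phase minimizer has unbounded gradient.
\end{abstract}

\section{Introduction}

This paper concerns the Lipschitz continuity of two-phase minimizers up to a fixed boundary carrying Neumann conditions. Beck, Jerison and Raynor \cite{BJR} proved it for convex domains that converge to their tangent cones at a Dini rate. We show that neither part of their hypothesis is needed. It suffices that the domain be approximated by convex sets, on average and at a Dini rate. These sets may change with the point and the scale, and they need not resemble cones.

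The most one could hope for is that minimizers obey the gradient bound in every Lipschitz domain in which harmonic functions do. We prove this in dimension $2$. We disprove it in every higher dimension, even for $C^1$ domains. So for $n\ge3$ the free boundary creates an obstruction that the linear problem does not have. In those dimensions we have a sharp sufficient condition, but not a necessary and sufficient one.

The problem is the following. Given a Lipschitz domain $\Om\subset\R^n$ and a closed set $K\subset\bar\Om$, one minimizes
\begin{equation}\label{eq:J}
J[v]=\int_\Om\left(|\nabla v|^2+Q(x)1_{\{v>0\}}\right)dx
\end{equation}
among $v\in H^1(\Om)$ with prescribed values on $K$. A minimizer $u$ is harmonic where $u\neq0$, and the Neumann condition arises on $\pa\Om\setminus K$. When $Q$ is smooth, the two phases are linked, formally, by $|\nabla u^+|^2-|\nabla u^-|^2=Q$ on the free boundary. The gradient therefore jumps, and Lipschitz continuity is the best possible regularity. We will only assume that $Q$ is bounded and measurable.

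The interior Lipschitz bound is due to Alt and Caffarelli \cite{AC} for one phase. For two phases it is due to Alt, Caffarelli and Friedman \cite{ACF}, who introduced their monotonicity formula for this purpose. At a convex Neumann boundary, gradient bounds for the linear problem can be found in \cite{Ma}. The one-phase problem was treated by Raynor \cite{Ra}, and the planar two-phase problem by Gemmer, Moon and Raynor \cite{GMR}. The theorem of \cite{BJR} holds in all dimensions, but that paper also exhibits convex domains in $\R^3$ that violate its hypothesis. Since then Beck, De Silva and Savin \cite{BDS} have treated fully nonlinear two-phase problems in convex cones. Hosle \cite{Ho} has proved new monotonicity formulas for planar convex domains and for surfaces of non-negative curvature.

Our positive result uses a variant of Caffarelli's heat kernel form \cite{Ca1} of the Alt-Caffarelli-Friedman functional. With a Gaussian weight there are no spherical slices to control. The eigenvalue inequality we need comes from Caffarelli's contraction theorem, by an argument of Beck and Jerison \cite{BJ}. In the plane we use conformal mapping and quasisymmetry, as Hosle does in the convex case. In the counterexample we linearize in the regime of large gradients, an idea found in De Silva and Savin \cite{DS}, and follow the slope of the minimizer from scale to scale. For the linear Neumann problem, McOwen and Maz'ya \cite{MM} have studied gradients through a dynamical system in a similar spirit.

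The results are stated in Section \ref{sec:statement}. In Section \ref{sec:Phi} we prove a differential inequality for the Gaussian functional, assuming two estimates that are established in Section \ref{sec:FH}. The Lipschitz bound is deduced in Section \ref{sec:Lip}. Section \ref{sec:plane} treats the plane and Section \ref{sec:example} contains the counterexample. The Appendix proves the standard estimates for minimizers that are used throughout.

\section{Statement of the main results}\label{sec:statement}

The questions are local, so we take $n\ge2$ and
\[
\Om=\{x=(x',x_n):x_n>f(x')\},\qquad f:\R^{n-1}\to\R\ \text{ Lipschitz with constant }\Lambda .
\]
We call $u\in H^1(\Om\cap B)$ a \emph{minimizer in the ball $B$} if it minimizes \eqref{eq:J}, integrated over $\Om\cap B$, among functions equal to $u$ outside a compact subset of $B$. If $Q\equiv0$ we call $u$ \emph{Neumann harmonic}. For $x\in\bar\Om$ we write
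\[
e(x,r)=e_u(x,r)=\Big(r^{-n}\int_{\Om\cap B_r(x)}|\nabla u|^2\Big)^{1/2},\qquad q=\|Q\|_{L^\infty}^{1/2}.
\]
The estimate of interest, for a minimizer in $B_R(x)$, is
\begin{equation}\label{eq:Lip}
\|\nabla u\|_{L^\infty(\Om\cap B_{R/2}(x))}\le C\left(e(x,R)+q\right).
\end{equation}

\begin{defn}\label{defn:beta}
For $a\in\R^{n-1}$ and $r>0$, let
\[
\beta(a,r)=\min_g\ r^{-n}\int_{\R^{n-1}}|f(y)-g(y)|\,e^{-|y-a|/r}\,dy,
\]
where $g$ ranges over the convex $\Lambda$-Lipschitz functions with $g(a)\le f(a)$.
\end{defn}
The minimum exists by the Arzel\`a-Ascoli theorem. The quantity $\beta$ is scale invariant, and the choice $g\equiv f(a)$ shows that $\beta\le C(n)\Lambda$.

\begin{thm}\label{thm:main}
There are $\delta>0$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Let $x\in\bar\Om$ and $R>0$, and suppose that
\[
\int_0^R\beta(a,r)\,\frac{dr}{r}\le\delta\qquad\text{whenever }|a-x'|<R.
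\]
Then for every $Q\in L^\infty$, every minimizer in $B_R(x)$ satisfies \eqref{eq:Lip}.
\end{thm}
Near a boundary point, any convex domain agrees after rotation with an $\Om$ for which $f$ is convex, and then $\beta\equiv0$. Also, by Caccioppoli's inequality, $e(x,R)$ is controlled by $R^{-1}\sup|u|$ on a larger ball. So Theorem \ref{thm:main} contains the main theorem of \cite{BJR}, without the Dini condition imposed there. It also applies to many non-convex domains.

\begin{cor}\label{cor:Dini}
Let $f(0)=0$, let $\omega\geq0$ be non-decreasing, and suppose that
\begin{equation}\label{eq:ext}
f(z)+\nabla f(z)\cdot(y-z)\le f(y)+|y-z|\,\omega(|y-z|)
\end{equation}
for all $|y|<3$ and almost all $|z|<3$. If $\int_0^1\omega(r)\,dr/r<\infty$, then every minimizer in $B_2(0)$ satisfies \eqref{eq:Lip}, with $C=C(n,\Lambda,\omega)$.
\end{cor}

\begin{prop}\label{prop:sharp}
Let $\omega$ be a bounded concave modulus of continuity with $\int_0^1\omega(r)\,dr/r=\infty$. Then there are a $C^1$ function $f$ satisfying \eqref{eq:ext} and a minimizer with $Q\equiv1$ whose gradient is unbounded near $0$.
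\end{prop}
The example in Proposition \ref{prop:sharp} is harmonic and has no free boundary. The next two theorems decide whether the linear problem is the only source of such failures.

\begin{defn}
The domain $\Om$ has \emph{property (H)} if there is $C$ such that $\|\nabla h\|_{L^\infty(\Om\cap B_{R/2}(x))}\le Ce_h(x,R)$ whenever $x\in\bar\Om$, $R\le1$ and $h$ is Neumann harmonic in $B_R(x)$.
\end{defn}

\begin{thm}\label{thm:plane}
Let $n=2$, and let $\psi$ map $\Om$ conformally onto the upper half-plane, fixing $\infty$. The following are equivalent.
\begin{enumerate}
\item[i)] Estimate \eqref{eq:Lip} holds, with one constant, for all $Q\in L^\infty$, $x\in\bar\Om$, $R\le1$ and all minimizers in $B_R(x)$.
\item[ii)] The same is true for $Q\equiv1$.
\item[iii)] $\Om$ has property (H).
\item[iv)] There is $C$ such that $|\psi'(x)|\le Cr^{-1}\diam\psi(\Om\cap B_r(x))$ for all $x\in\Om$ and $r\le1$.
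\end{enumerate}
\end{thm}

\begin{thm}\label{thm:example}
Let $n\ge3$. There is $f\in C^1(\R^{n-1})$, with Lipschitz constant as small as we please, such that:
\begin{enumerate}
\item[i)] $\Om$ has property (H), and Neumann harmonic functions are $C^1$ up to $\pa\Om$;
\item[ii)] for $Q\equiv1$ there is a minimizer in a ball centered at a point of $\pa\Om$ whose gradient is unbounded in every neighborhood of that point.
\end{enumerate}
\end{thm}

We close this section with the standard estimates. Let $x^*=(x',2f(x')-x_n)$. Set $\Pi(x)=x$ on $\bar\Om$ and $\Pi(x)=x^*$ elsewhere. The map $\Pi$ is Lipschitz with constant $\Lambda'=1+2\Lambda$. We always extend $u$ across $\pa\Om$ as $u\circ\Pi$, and we put $\lambda=1/(16\Lambda')$.

\begin{lem}\label{lem:basic}
Let $x\in\bar\Om$ and let $u$ be a minimizer in $B_r(x)$. Then $u$ is continuous up to $\pa\Om$, and is Neumann harmonic in every smaller ball in which it has no zero in $\bar\Om$. Moreover $\int_\Om\nabla u^\pm\cdot\nabla\varphi\le0$ for all non-negative $\varphi\in H^1$ with compact support in $B_r(x)$. There are $p>2$ and $C$, depending only on $n$ and $\Lambda$, such that
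\begin{gather}
\Big(r^{-n}\int_{B_{\lambda r}(x)}|\nabla u|^p\Big)^{1/p}+r^{-1}\osc_{B_{\lambda r}(x)}u\le C(e(x,r)+q),\label{eq:a}\\
u^\pm(x)^2\le Cr^{-n}\int_{\Om\cap B_r(x)}(u^\pm)^2,\label{eq:b}\\
e(x,\lambda r)\le C\min_\pm\Big(r^{-n-2}\int_{\Om\cap B_r(x)}(u^\pm)^2\Big)^{1/2}+Cq\qquad\text{if }u(x)=0.\label{eq:c}
\end{gather}
\end{lem}
We set $\gamma=1-2/p$. In Sections \ref{sec:Phi} and \ref{sec:FH} and in the proof of Theorem \ref{thm:main}, constants depend only on $n$ and $\Lambda$.

\section{A differential inequality for a Gaussian functional}\label{sec:Phi}

The main step toward Theorem \ref{thm:main} is a bound at the zeros of $u$. We do not yet know that $\nabla u$ is bounded, so we work above a small scale $\rho$. The errors caused by non-convexity involve a bound $L$ for the gradient at that scale, but with a small factor.

\begin{prop}\label{prop:main}
Let $x\in\bar\Om$, let $u$ be a minimizer in $B_R(x)$ with $u(x)=0$, and suppose that $\int_0^R\beta(x',r)\,dr/r\le\delta\le1$. Let $0<\rho\le R/2$ and $L\ge q$ be such that $e(y,\rho)\le L$ for all $y\in\bar\Om\cap B_{R/2}(x)$. Then
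\[
e(x,r)\le C\big(e(x,R)+q+\delta^{\gamma/4}L\big)\qquad\text{for }\rho\le r\le R.
\]
\end{prop}

We normalize $x=0$, $R=1$, and put $E=e(0,1)+q$ and $c_0=\lambda/(4\Lambda')$. We may assume $\rho\le c_0$, since otherwise the conclusion is immediate. Apply \eqref{eq:a} in $B_1$, and also in the balls $B_\rho(y)$ with $y\in\bar\Om\cap B_{1/2}$. Covering $\Pi(B_\rho(z))$ and the curve $\Pi([0,z])$ by balls of radius $\lambda\rho$, we obtain
\begin{equation}\label{eq:size}
\sup_{B_\lambda}|u|\le CE,\qquad \int_{B_\rho(z)}|\nabla u|^p\le CL^p\rho^n,\qquad |u(z)|\le CL(\rho+|z|)\qquad(z\in B_{2\lambda}).
\end{equation}
Fix a cut-off function $\chi\in C_c^\infty(B_\lambda)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\lambda/2}$. Let $w_\pm=\chi u^\pm$ and $G_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}$, and define
\[
H_\pm(t)=\int_\Om w_\pm^2G_t,\qquad D_\pm(t)=\int_\Om|\nabla w_\pm|^2G_t,\qquad \Phi(t)=\frac{H_+(t)H_-(t)}{t^2}.
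\]
For $t=r^2$ with $\rho\le r\le c_0$, let $g$ attain the minimum $\beta=\beta(0,r)$. The set $\Om_g=\{y_n>g(y')\}$ is convex and contains $0$ in its closure. Let $Z$ be the symmetric difference of $\Om$ and $\Om_g$, and set
\[
W(y)=r^{-n}e^{-|y|/r},\qquad \eta(t)=\beta+\beta^\gamma(\rho/r)^{1-\gamma}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:eta}
\int_{\rho^2}^{c_0^2}\eta(t)\,\frac{dt}{t}\le2(\delta+\delta^\gamma)\le4\delta^\gamma .
\end{equation}
We need two estimates, which are proved in Section \ref{sec:FH}.

\begin{prop}\label{prop:FH}
If $U\subset\R^n$ is open and convex and $w\in H^1(\R^n)$, then
\[
\int_U|\nabla w^+|^2G_t\int_U(w^-)^2G_t+\int_U|\nabla w^-|^2G_t\int_U(w^+)^2G_t\ge\frac1t\int_U(w^+)^2G_t\int_U(w^-)^2G_t .
\]
\end{prop}

\begin{lem}\label{lem:Z}
With the notation above,
\[
\int_ZW\le\beta,\qquad\int_{B_\lambda}|\nabla u|^2W\le CL^2,\qquad\int_{Z\cap B_\lambda}|\nabla u|^2W\le CL^2\eta(t).
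\]
\end{lem}

\begin{proof}{Proposition \ref{prop:main}}
\textbf{Step 1: The eigenvalue inequality in $\Om$.} By \eqref{eq:size}, $w_\pm\le CLr(1+|y|/r)$ and $|\nabla w_\pm|\le|\nabla u|+CL$. Also $(1+|y|/r)^4G_t\le CW$. Lemma \ref{lem:Z} then gives $H_\pm\le CL^2t$ and $D_\pm\le CL^2$, and the same bounds for the integrals over $\Om_g$. It also shows that replacing $\Om$ by $\Om_g$ changes $H_\pm$ by at most $CL^2t\eta$, and $D_\pm$ by at most $CL^2\eta$. Proposition \ref{prop:FH}, with $U=\Om_g$ and $w=\chi u$, therefore yields
\begin{equation}\label{eq:FHOm}
D_+H_-+D_-H_+\ge t^{-1}H_+H_--CL^4t\eta .
\end{equation}

\textbf{Step 2: The derivative of $H_\pm$.} Since $\pa_tG_t=\Delta G_t$,
\begin{equation}\label{eq:Hprime}
H_\pm'(t)=-\int_\Om\nabla(w_\pm^2)\cdot\nabla G_t+\int_\Om\operatorname{div}(w_\pm^2\nabla G_t).
\end{equation}
We test the subharmonicity of $u^\pm$ with $\chi^2u^\pm G_t$. Since $\nabla\chi=0$ on $B_{\lambda/2}$, this gives
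\begin{equation}\label{eq:bulk}
-\int_\Om\nabla(w_\pm^2)\cdot\nabla G_t\ge2D_\pm-2\int_\Om(u^\pm)^2\left(|\nabla\chi|^2G_t+\chi\nabla\chi\cdot\nabla G_t\right)\ge2D_\pm-CE^2t^2 .
\end{equation}
Next, $|\operatorname{div}(w_\pm^2\nabla G_t)|\le C(|\nabla u|^2+L^2)W1_{B_\lambda}$. By Lemma \ref{lem:Z} and the divergence theorem in $\Om_g$,
\begin{equation}\label{eq:flux}
\int_\Om\operatorname{div}(w_\pm^2\nabla G_t)\ge-\frac1{2t}\int_{\pa\Om_g}w_\pm^2\,(y\cdot\nu)\,G_t\,d\sigma-CL^2\eta .
\end{equation}
Here $\nu$ is the outer normal, and $y\cdot\nu\ge0$ by convexity.

\textbf{Step 3: The boundary term.} Let $A=4\Lambda'^2$. If $|y|\le c_0$, then $B_r(\Pi(y))\subset B_{\lambda/2}$, and \eqref{eq:b} gives
\[
w_\pm(y)^2\le C\exp\Big(\frac{(\Lambda'|y|+r)^2}{4At}\Big)H_\pm(At)\le Ce^{|y|^2/8t}H_\pm(At).
\]
If $|y|>c_0$ we use $w_\pm\le CE$. In both cases
\begin{equation}\label{eq:sup}
w_\pm(y)^2G_t(y)\le C\left(H_\pm(At)+E^2t^3\right)G_{2t}(y).
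\end{equation}
Now let $V(t)=\int_\Om G_t$, so that $0\le V\le1$. Because $t|\Delta G_{2t}|\le C_1W$,
\begin{equation}\label{eq:eps}
0\le\frac14\int_{\pa\Om_g}(y\cdot\nu)G_{2t}\,d\sigma=-t\int_{\Om_g}\Delta G_{2t}\le C_1\beta(0,\sqrt t)-tV'(2t)=:\eps(t).
\end{equation}
The function $\eps$ is bounded. Its second term integrates exactly, so
\begin{equation}\label{eq:epsint}
\int_{\rho^2}^{c_0^2}\eps(t)\,\frac{dt}t\le2C_1+\frac12 .
\end{equation}
This bound takes the place of the Dini condition in \cite{BJR}.

\textbf{Step 4: Conclusion.} From \eqref{eq:Hprime}--\eqref{eq:eps},
\[
H_\pm'(t)\ge2D_\pm(t)-Ct^{-1}\eps(t)H_\pm(At)-CE^2t^2-CL^2\eta(t).
\]
We insert this and \eqref{eq:FHOm} into $t\Phi'=t^{-1}(H_+'H_-+H_-'H_+)-2\Phi$. Each $H_\pm(t)$ is at most $C\min\{H_\pm(At),E^2,L^2t\}$, and so
\[
t\Phi'(t)\ge-C\eps(t)\Phi(At)-CE^4t-CL^4\eta(t)\qquad(\rho^2\le t\le c_0^2).
\]
Let $\Psi(t)=\sup_{s\ge t}\Phi(s)$. We have $\Psi(c_0^2)\le CE^4$. Integrating and using \eqref{eq:eta}, we find
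\[
\Psi(t)\le C(E^4+\delta^\gamma L^4)+C\int_t^{c_0^2}\eps(s)\Psi(s)\,\frac{ds}s .
\]
Gronwall's inequality and \eqref{eq:epsint} give $\Psi(\rho^2)\le C(E^4+\delta^\gamma L^4)$. By \eqref{eq:c}, $e(0,\lambda r)\le C\Phi(r^2)^{1/4}+Cq$ for $\rho\le r\le c_0$. This proves the proposition for radii up to $\lambda c_0$. For larger radii it is immediate.
\end{proof}

\section{A Gaussian Friedland-Hayman inequality and the proof of Lemma \ref{lem:Z}}\label{sec:FH}

Let $\mu_0$ be the standard Gaussian measure on $\R^n$. We use two known results.

\begin{thm}[Ehrhard \cite{Eh}; Beckner-Kenig-Pipher, see \cite{CS}, Section 12.2]\label{thm:BKP}
If $v$ is a bounded Lipschitz function on $\R^n$ that changes sign, then
\[
\frac{\int|\nabla v^+|^2d\mu_0}{\int(v^+)^2d\mu_0}+\frac{\int|\nabla v^-|^2d\mu_0}{\int(v^-)^2d\mu_0}\ge2 .
\]
\end{thm}

\begin{thm}[Caffarelli \cite{Ca2}, in the form given in \cite{BJ}]\label{thm:contraction}
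If $U\subset\R^n$ is open, convex and non-empty, there is a $1$-Lipschitz map $T$ that pushes $\mu_0$ forward to $1_U\mu_0/\mu_0(U)$.
\end{thm}

\begin{proof}{Proposition \ref{prop:FH}}
This is the argument of \cite{BJ}. By scaling we take $t=1/2$, so that $G_t\,dy=d\mu_0$. The maps $w\mapsto w^\pm$ are continuous on $H^1$, so we may assume $w\in C_c^\infty(\R^n)$. We may also assume that $w$ changes sign in $U$. The function $v=w\circ T$ satisfies $|\nabla v^\pm|\le(|\nabla w|1_{\{\pm w>0\}})\circ T$ almost everywhere. Apply Theorem \ref{thm:BKP} to $v$ and change variables.
\end{proof}

\begin{proof}{Lemma \ref{lem:Z}}
The first bound follows by integrating in $y_n$, since $|y|\ge|y'|$. For the others, suppose that $S\subset B_\lambda$ and $S'\subset\R^n$ satisfy $|S'\cap B_\rho(y)|\ge c\rho^n$ for all $y\in S$. As $\rho\le r$, the weight $W$ varies by a bounded factor on balls of radius $\rho$. Fubini's theorem and \eqref{eq:size} give, for $s=2$ and $s=p$,
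\begin{equation}\label{eq:thick}
\int_S|\nabla u|^sW\le C\rho^{-n}\int_{S'\cap B_{2\lambda}}W(z)\int_{B_\rho(z)}|\nabla u|^s\,dy\,dz\le CL^s\int_{S'}W .
\end{equation}
The choice $S=B_\lambda$, $S'=\R^n$ gives the second bound.

Let $N=\{|y_n-f(y')|<\rho\}$. Then $\int_NW\le C\rho/r$, and \eqref{eq:thick} applies with $S=N\cap B_\lambda$, $S'=N$. By H\"older's inequality,
\[
\int_{Z\cap N\cap B_\lambda}|\nabla u|^2W\le\Big(\int_ZW\Big)^\gamma\Big(\int_{N\cap B_\lambda}|\nabla u|^pW\Big)^{2/p}\le CL^2\beta^\gamma(\rho/r)^{1-\gamma}.
\]
If $y\in Z\setminus N$, move $y$ vertically by $\rho/2$ toward the graph of $f$. The new point lies between the graphs of $f$ and $g$, at vertical distance at least $\rho/2$ from both. Both graphs are Lipschitz, so a ball of radius $c\rho$ about this point lies in $Z$. Thus \eqref{eq:thick} applies with $S=(Z\setminus N)\cap B_\lambda$ and $S'=Z$, and bounds the rest of the integral by $CL^2\beta$.
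\end{proof}

\section{The Lipschitz bound and its sharpness}\label{sec:Lip}

We apply Proposition \ref{prop:main} twice: to $u$ at scales that see the free boundary, and to $u-u(x)$ at smaller scales.

\begin{proof}{Theorem \ref{thm:main}}
Normalize the ball to be $B_1(0)$, and let $E=e(0,1)+q$. Fix $\rho<1/2$. Let $x$ be a point where $(1-|y|)^{n/2}e(y,\rho)$ attains its maximum $S$ on $\bar\Om\cap\bar B_{1-\rho}$. It suffices to show that $S\le CE$, for then we can let $\rho\to0$ at the Lebesgue points of $|\nabla u|^2$.

Put $s=(1-|x|)/8$. If $s\le\rho$, then $S\le C\rho^{n/2}e(x,\rho)\le CE$. So assume $s>\rho$. By the choice of $x$,
\[
e(y,\rho)\le L:=2^{n/2}e(x,\rho)+q\qquad\text{for }y\in\bar\Om\cap B_{4s}(x).
\]
Let $X=s^{-n/2}E+\delta^{\gamma/4}L$, and let $d$ be the smaller of $s$ and the distance from $x$ to $\bar\Om\cap\{u=0\}$. We claim that
\[
e(x,\max\{d,\rho\})\le CX.
\]
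This is clear if $d=s$. Otherwise there is a zero $x_1\in\bar\Om$ with $|x-x_1|=d$, and the claim follows from Proposition \ref{prop:main} in $B_{2s}(x_1)$ with $r=2\max\{d,\rho\}$.

If $d\le2\rho$, the claim gives $e(x,\rho)\le CX$. If $d>2\rho$, then $u-u(x)$ is Neumann harmonic in $B_d(x)$. Proposition \ref{prop:main} with $Q\equiv0$ then gives $e(x,\rho)\le C(e(x,d)+\delta^{\gamma/4}L)\le CX$. In both cases
\[
e(x,\rho)\le Cs^{-n/2}E+C\delta^{\gamma/4}e(x,\rho).
\]
For small $\delta$ the last term is absorbed, and $S\le CE$.
\end{proof}

\begin{proof}{Corollary \ref{cor:Dini}}
Fix $|a|<2$. Let $P(y)=2|y-a|\,\omega(2|y-a|)$ and
\[
g(y)=\sup_z\ \big[f(z)+\nabla f(z)\cdot(y-z)-P(z)\big],
\]
where $z$ ranges over the points at which \eqref{eq:ext} holds. We have $|y-z|\,\omega(|y-z|)\le P(y)+P(z)$, so $g\le f+P$ for $|y|<3$. Taking $z=y$ gives $g\ge f-P$ almost everywhere there. Hence $g$ is convex and $\Lambda$-Lipschitz, $g(a)=f(a)$, and $|f-g|\le2\Lambda|y-a|$ everywhere. Integrating first in $r$,
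\[
\int_0^R\beta(a,r)\frac{dr}r\le C\int\frac{|f-g|}{|y-a|^n}e^{-|y-a|/2R}dy\le C\int_0^1\omega(2s)e^{-s/2R}\frac{ds}s+C\Lambda\int_1^\infty e^{-s/2R}\frac{ds}s .
\]
This tends to $0$ with $R$. So Theorem \ref{thm:main} applies in balls of a fixed radius centered in $\bar\Om\cap B_1$.
\end{proof}

To pass from harmonic functions to minimizers we use the following remark.

\begin{lem}\label{lem:shift}
If $h$ is bounded and Neumann harmonic in a ball $B$, then for all large $k$ the function $h+k$ is a minimizer in $B$ for $Q\equiv1$.
\end{lem}
\begin{proof}{Lemma \ref{lem:shift}}
Let $k>2\sup|h|$ and let $\varphi$ have compact support in $B$. Then
\[
J[h+k+\varphi]-J[h+k]\ge\int_\Om|\nabla\varphi|^2-|\Om\cap\{|\varphi|\ge k/2\}|\ge\int_\Om|\nabla\varphi|^2-4k^{-2}\int_\Om\varphi^2 .
\]
By the Poincar\'e inequality on vertical lines, this is non-negative for large $k$.
\end{proof}

\begin{proof}{Proposition \ref{prop:sharp}}
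The argument is classical in the study of angular derivatives; compare \cite{Bu}. Let $f(x')=-\frac12\int_0^{|x_1|}\omega$. Then $\nabla f$ has modulus $\omega$, so \eqref{eq:ext} holds. By concavity $|f|\ge|x_1|\omega(|x_1|)/4$. In view of Lemma \ref{lem:shift}, it suffices to find, for $n=2$, a Neumann harmonic function with unbounded gradient near $0$.

Let $h+iv$ map $\Om$ conformally onto the upper half-plane, fixing $0$ and $\infty$. Then $h$ is Neumann harmonic and $|\nabla h|=|\nabla v|$. The function $v$ is positive and harmonic in $\{x_2>0\}\subset\Om$, so $v\ge cx_2$ on bounded sets. Harnack's inequality gives $v(t,0)\ge c\,v(t,|f(t)|)\ge c|f(t)|$ for $0<t<1$. By the Poisson formula,
\[
\frac{v(0,s)}s\ge c\int_0^1\frac{t\,\omega(t)}{t^2+s^2}\,dt\to\infty\qquad\text{as }s\to0 .
\]
Since $v(0)=0$, the gradient of $v$ is unbounded near $0$.
\end{proof}

\section{A necessary and sufficient condition in dimension $2$}\label{sec:plane}

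Extend $\psi$ to the plane by $\psi(x^*)=\overline{\psi(x)}$. The reflection $x\mapsto x^*$ is bi-Lipschitz, so the extension is quasiconformal, and hence quasisymmetric with constants depending only on $\Lambda$ (\cite{AIM}, Chapter 3). Set $s(x,r)=\sup_{B_r(x)}|\psi-\psi(x)|$. For $x\in\bar\Om$, quasisymmetry gives
\begin{equation}\label{eq:qs}
\psi(B_r(x))\supset B_{cs(x,r)}(\psi(x)),\qquad s(x,2r)\le Cs(x,r),\qquad s(x,r)\approx\diam\psi(\Om\cap B_r(x)).
\end{equation}
If $u$ is a minimizer, then $v=u\circ\psi^{-1}$ is even across the real axis. By conformal invariance $v^\pm$ are subharmonic, and $v$ is harmonic if $u$ is Neumann harmonic. Moreover, if $u$ is a minimizer in $B_R(x)$, then
\begin{equation}\label{eq:Dir}
\int_{B_S(\psi(x))}|\nabla v|^2\le2R^2e(x,R)^2,\qquad S=cs(x,\lambda R).
\end{equation}

\begin{proof}{Theorem \ref{thm:plane}}
Clearly i) implies ii). Assume ii), and let $h$ be Neumann harmonic in $B_R(x)$. For $y\in\Om\cap B_{R/2}(x)$ and $N>0$, Lemma \ref{lem:shift} lets us apply ii) to $Nh+k$ in $B_{R/4}(y)$. Dividing by $N$ and letting $N\to\infty$ gives iii).

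Property (H) for $h=\re\psi$ gives $|\psi'(x)|\le Cr^{-1}|\psi(\Om\cap B_r(x))|^{1/2}$, and hence iv). Conversely, let $h$ be Neumann harmonic in $B_R(x)$, with $x\in\Om$. The interior gradient estimate for $h\circ\psi^{-1}$ and \eqref{eq:Dir} give $|\nabla h(x)|\le C|\psi'(x)|Re_h(x,R)/S$. Under iv) this is at most $Ce_h(x,R)$, by \eqref{eq:qs}. So iii) and iv) are equivalent.

It remains to deduce i) from iii) and iv). By iv) and \eqref{eq:qs}, $|\psi'|\le Cs(x,R)/R$ in $\Om\cap B_R(x)$. So $\psi$ is Lipschitz on $B_{\lambda R}(x)$ with constant $Cs(x,R)/R$, and
\begin{equation}\label{eq:sr}
s(x,r)\le C\frac rR\,s(x,R)\qquad(x\in\bar\Om,\ r\le R\le1).
\end{equation}
Let $u$ be a minimizer in $B_R(x)$ with $u(x)=0$. We claim that
\begin{equation}\label{eq:zero2}
e(x,r)\le C(e(x,R)+q)\qquad(0<r\le R).
\end{equation}
Write $D_t=B_t(\psi(x))$ and $s=s(x,r)$. By \eqref{eq:sr}, $s\le C(r/R)S$. We may assume that $r/R$ is so small that $2s<S$. Suppose that neither $v^+$ nor $v^-$ vanishes identically in $D_s$. By the maximum principle, each is positive somewhere on every circle $\pa D_t$ with $s<t<2s$. Each therefore also vanishes somewhere on that circle, and
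\[
\sup_{D_s}(v^\pm)^2\le\sup_{\pa D_t}(v^\pm)^2\le2\pi t\int_{\pa D_t}|\nabla v^\pm|^2\qquad\text{for almost every such }t.
\]
By the planar monotonicity formula of \cite{ACF}, $t^{-4}\int_{D_t}|\nabla v^+|^2\int_{D_t}|\nabla v^-|^2$ is non-decreasing. Averaging in $t$ and using \eqref{eq:Dir}, we get
\[
\min_\pm\sup_{D_s}(v^\pm)^2\le C\Big(\int_{D_{2s}}|\nabla v^+|^2\int_{D_{2s}}|\nabla v^-|^2\Big)^{1/2}\le C\frac{s^2}{S^2}R^2e(x,R)^2\le Cr^2e(x,R)^2 .
\]
The resulting bound is trivial if one phase vanishes in $D_s$. Since $\psi(B_r(x))\subset D_s$, the claim follows from \eqref{eq:c}.

Finally, let $u$ be any minimizer in $B_R(x)$, and let $y\in\Om\cap B_{R/2}(x)$ with $u(y)\ne0$. Put $d=\min\{R/8,\dist(y,\bar\Om\cap\{u=0\})\}$. Property (H) gives $|\nabla u(y)|\le Ce(y,d)$. If $d=R/8$, this is at most $Ce(x,R)$. Otherwise $e(y,d)\le2e(x_1,2d)$ for a nearest zero $x_1$, and we apply \eqref{eq:zero2} in $B_{R/4}(x_1)$. As $\nabla u=0$ almost everywhere on $\{u=0\}$, this proves i).
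\end{proof}

\section{A minimizer that is not Lipschitz in dimensions $3$ and higher}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. The domain is a planar domain times $\R^{n-2}$. The mechanism is as follows. When the planar boundary twists slowly from one scale to the next, the jump condition turns the slope of a minimizer. The slope moves along an ellipse whose shape is set by the conformal factor. By twisting forward at one value of that factor and back at another, we restore the geometry and leave the slope slightly larger.

Let $\cP$ be holomorphic in the strip $|\im w|<\pi$ and continuous on its closure. Suppose that $|\cP|\le\eps_0\le1/10$, and that $\cP\to0$ uniformly as $\re w\to+\infty$. On the upper half-plane $\mathbb H=\{\zeta=\xi+i\eta:\eta>0\}$ define
\begin{equation}\label{eq:phi}
\phi(0)=0,\qquad\phi'(\zeta)=\exp\cP(-\log\zeta).
\end{equation}
Then $\phi$ is $C^1$ on $\bar{\mathbb H}$ and $|\phi'-1|\le2\eps_0$. So $\phi$ is a bi-Lipschitz $C^1$ diffeomorphism onto the region above a $C^1$ graph with Lipschitz constant $O(\eps_0)$. We take $\Om=\phi(\mathbb H)\times\R^{n-2}$, with the coordinates suitably ordered.

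Let $n=3$ for now, and extend $m=|\phi'|^2$ evenly in $\eta$. In the coordinates $(\zeta,z)$, and after even reflection, the functional with $Q\equiv1$ becomes one half of
\[
J_m[u]=\int\left(|\nabla_\zeta u|^2+m(\zeta)u_z^2+m(\zeta)1_{\{u>0\}}\right)d\zeta\,dz .
\]
By a \emph{weight} we mean any continuous $m:\R^2\to[1/2,2]$ that is even in $\eta$. We write $\cL=\Delta_\zeta+m\pa_z^2$, $I_r=(-r,r)^3$, and $m_k(\zeta)=m(\zeta/k)$. Note that $\cL$ annihilates affine functions. Constants called absolute do not depend on the weight.

\begin{lem}\label{lem:linear}
If $h\in H^1(I_1)$ and $\cL h=g$, then $\|h\|_{C^{1,1/2}(I_{1/2})}\le C\|h\|_{L^2(I_1)}+C\sum_{j=0}^2\|\pa_z^jg\|_{L^\infty(I_1)}$, with $C$ absolute. The same holds for $\Delta_\zeta+m\Delta_z$ with $z\in\R^{n-2}$, with $C=C(n)$.
\end{lem}
\begin{proof}{Lemma \ref{lem:linear}}
The operator is in divergence form and commutes with translations in $z$. Difference quotients, Caccioppoli's inequality and local boundedness (\cite{GT}, Theorem 8.17) bound $h$ and $h_{zz}$ in $I_{3/4}$. Then $\Delta h=g+(1-m)h_{zz}$ is bounded, and the estimate follows.
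\end{proof}
Since $\phi$ is bi-Lipschitz and $C^1$, the rescaled lemma proves part i) of Theorem \ref{thm:example} for every $\cP$ as above. The rest of the section is devoted to choosing $\cP$ so that part ii) holds.

For a weight $m$ and $0<\sigma\le1/2$, let $F$ be the bounded solution of
\[
(-\Delta+m)F=me^{i\sigma\xi}\qquad\text{in }\R^2 .
\]
It exists and is unique because $(-\Delta+2)^{-1}(2-m)$ has norm at most $3/4$ on $L^\infty$. It is even in $\eta$, and $\|F\|_{C^{1,1/2}(\R^2)}$ is bounded by an absolute constant. Define
\[
d_1(m,\sigma)=-\frac1{2\pi}\big(\re\pa_\xi F(0)+\sigma\im F(0)\big),\qquad d_2(m,\sigma)=\frac1{2\pi}\im F(0).
\]
These bounded quantities govern the change of slope between scales. Let $\ell_\sigma=z+\sigma\xi$. An \emph{even minimizer} is a minimizer of $J_m$ in $I_1$ among functions that are even in $\eta$ and have given boundary values.

\begin{prop}\label{prop:step}
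There are absolute constants $M$ and $\rho_0\le1/8$, and for each $\rho\le\rho_0$ a number $\tau_*(\rho)$, with the following properties. Call an even minimizer \emph{$(\sigma,\tau)$-flat} if $\|u-\tau\ell_\sigma\|_{H^1(I_1)}\le M/\tau$. Let $0<\sigma\le1/2$ and $\tau\ge\tau_*(\rho)$.
\begin{enumerate}
\item[i)] An even minimizer with boundary values $\tau\ell_\sigma$ is $(\sigma,\tau)$-flat.
\item[ii)] If $u$ is $(\sigma,\tau)$-flat for $m$, then for some $|\tilde z|\le\rho$ the function $\rho^{-1}u(\rho\zeta,\rho z+\tilde z)$ is $(\tilde\sigma,\tilde\tau)$-flat for $m(\rho\,\cdot)$. Here $\tau/2\le\tilde\tau\le2\tau$ and
\[
\tau\tilde\tau(\tilde\sigma-\sigma)=\int_1^{1/\rho}d_1(m_k,\sigma)\frac{dk}k+O(1),\qquad\tau(\tilde\tau-\tau)=\int_1^{1/\rho}d_2(m_k,\sigma)\frac{dk}k+O(1),
\]
with absolute constants in $O(1)$.
\end{enumerate}
\end{prop}

We can compute $d_1$ and $d_2$ when the weight varies slowly. Write $\zeta=|\zeta|e^{i\theta}$ with $|\theta|\le\pi$, and let
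\[
\varpi(\zeta)=|\zeta|^{1/2}+|\zeta|^{-1/2},\qquad X(y)=\frac{\arsinh y}{1+y^2},\qquad Y(y)=\frac{y^2\arsinh y}{(1+y^2)^2}.
\]
A \emph{loop} is a function $P=s+ib$, where $s$ and $b$ are real trigonometric polynomials, whose entire extension satisfies $\|P\|:=\sup_{|\im t|\le1}|P(t)|\le1/10$. For $t\in\R$ and $0<\kappa\le1/\pi$, put
\[
m^{P,\kappa,t}(\zeta)=\exp\big(2\re P(t-\kappa\log|\zeta|-i\kappa|\theta|)\big).
\]
This function may be discontinuous at $0$. The definitions of $F$ and $d_i$ apply unchanged to any measurable $m$ with values in $[1/2,2]$.

\begin{lem}\label{lem:drift}
If $m,\hat m$ take values in $[1/2,2]$ and $|m-\hat m|\le a\varpi$, then $|d_i(m,\sigma)-d_i(\hat m,\sigma)|\le Ca$, with $C$ absolute. For a fixed loop, uniformly in $t$ and $\sigma$,
\[
d_1(m^{P,\kappa,t},\sigma)=\frac{\kappa\sigma}\pi b'(t)X(\sigma e^{-s(t)})+O(\kappa^2),\qquad d_2(m^{P,\kappa,t},\sigma)=-\frac\kappa\pi b'(t)Y(\sigma e^{-s(t)})+O(\kappa^2).
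\]
\end{lem}

\begin{lem}\label{lem:loop}
There is an interval $[\sigma_-,\sigma_+]\subset(0,1/2)$ for which there are loops with $\|P\|$ arbitrarily small and
\[
\int_0^{2\pi}X(\sigma_-e^{-s})b'\,dt>0>\int_0^{2\pi}X(\sigma_+e^{-s})b'\,dt,\qquad\int_0^{2\pi}Y(\sigma e^{-s})b'\,dt<0\quad\text{for }\sigma\in[\sigma_-,\sigma_+].
\]
\end{lem}
Such a loop increases $\tau$ and keeps $\sigma$ in the interval. We first show how these three statements give the theorem.

\begin{proof}{Theorem \ref{thm:example}}
\textbf{Step 1: The parameters.} For $j\ge1$ take a loop $P_j$ from Lemma \ref{lem:loop} with $\|P_j\|\le2^{-j}\eps_0$. By Lemma \ref{lem:drift}, we can fix small $\kappa_j,c_j>0$ such that the integrals $\Delta_i=\kappa_j^{-1}\int_0^{2\pi}d_i(m^{P_j,\kappa_j,t},\sigma)\,dt$ satisfy
\begin{equation}\label{eq:signs}
\Delta_1\ge c_j\ \text{ on }[\sigma_-,\sigma_-+c_j],\qquad\Delta_1\le-c_j\ \text{ on }[\sigma_+-c_j,\sigma_+],\qquad\Delta_2\ge c_j\ \text{ on }[\sigma_-,\sigma_+].
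\end{equation}
Let $C_2$ be the absolute constant in \eqref{eq:C2} below. Choose an integer $N_j$ with $N_jc_j\ge C_2+1$ and $\rho_j:=e^{-2\pi N_j/\kappa_j}\le\rho_0$. Choose $\tau_j\ge\tau_*(\rho_j)$ so large that Proposition \ref{prop:step}, with $\rho=\rho_j$ and $\tau\ge\tau_j$, gives $|\tilde\sigma-\sigma|\le c_j$ for every weight. Finally, choose integers $n_j\ge\tau_{j+1}^2$, and let $T_0=0$, $T_j=T_{j-1}+n_j\log(1/\rho_j)$.

\textbf{Step 2: The domain.} On the strip $|\im w|\le\pi$, the function $S(w)=(1+e^{-w/2})^{-1}$ satisfies $|S(w)|\le\min\{1,e^{\re w/2}\}$ and $1-S(w)=S(-w)$. Define
\[
\cP(w)=\sum_{j\ge1}P_j(\kappa_jw)\,S(w-T_{j-1})\,S(T_j-w).
\]
The series converges uniformly, $|\cP|\le\eps_0$, and $\cP\to0$ as $\re w\to+\infty$. For each $j$ we have, on the whole strip,
\[
|\cP(w)-P_j(\kappa_jw)|\le e^{(T_{j-1}-\re w)/2}+e^{(\re w-T_j)/2}.
\]
Let $m$ be the weight given by \eqref{eq:phi}. Taking $w=\log k-\log|\zeta|-i|\theta|$, we obtain
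\begin{equation}\label{eq:close}
\big|m_k-m^{P_j,\kappa_j,\kappa_j\log k}\big|\le C\big(e^{(T_{j-1}-\log k)/2}+e^{(\log k-T_j)/2}\big)\varpi .
\end{equation}
The integral of the factor in parentheses against $dk/k$, over $T_{j-1}\le\log k\le T_j$, is at most $4$.

\textbf{Step 3: The iteration.} Let $u$ be an even minimizer of $J_m$ with boundary values $\tau_1\ell_{\sigma_-}$. It exists by the direct method, and it is $(\sigma_-,\tau_1)$-flat. We apply Proposition \ref{prop:step} repeatedly: $n_1$ times with $\rho=\rho_1$, then $n_2$ times with $\rho=\rho_2$, and so on.

Consider a step in the $j$-th group, and suppose that $\sigma\in[\sigma_-,\sigma_+]$ and $\tau\ge\tau_j$. In terms of the original weight, the integrals in the proposition run over values of $\log k$ in a subinterval of $[T_{j-1},T_j]$ of length $2\pi N_j/\kappa_j$. By \eqref{eq:close}, Lemma \ref{lem:drift} and periodicity,
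\begin{equation}\label{eq:C2}
|\tau\tilde\tau(\tilde\sigma-\sigma)-N_j\Delta_1|\le C_2,\qquad|\tau(\tilde\tau-\tau)-N_j\Delta_2|\le C_2,
\end{equation}
with $C_2$ absolute. By \eqref{eq:signs}, $\tilde\tau\ge\tau+1/\tau$, so $\tilde\tau^2\ge\tau^2+2$. Also $\sigma$ moves by at most $c_j$, and it moves away from an endpoint whenever it is within $c_j$ of it. Hence $\tilde\sigma\in[\sigma_-,\sigma_+]$. At the end of the $j$-th group $\tau^2\ge2n_j\ge\tau_{j+1}^2$. So the iteration continues forever, and $\tau\to\infty$.

We obtain nested cubes that shrink to a point $(0,0,z_\infty)\in I_{1/2}$. The average of $u_z$ over each is $\tau+O(1/\tau)$, with $\tau$ the value at that step. Thus $\nabla u$ is unbounded near this point. Transplanted to $\Om$, the function $u$ is a minimizer with $Q\equiv1$ in a small ball about the corresponding boundary point. For $n>3$ we extend $u$ to be independent of the other variables. It remains a minimizer, as one sees by comparing on each three-dimensional slice.
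\end{proof}

\begin{proof}{Proposition \ref{prop:step}}
\textbf{Step 1: Linearization.} Write $\ell=\ell_\sigma$, $\eps=\tau^{-2}$ and $u=\tau\ell+w/\tau$. Norms are in $H^1(I_1)$ unless indicated. Since $\cL\ell=0$, the quantity $\tau^2J_m[u]$ differs by a constant, depending only on the boundary values, from $\mathcal E(w)+\mathcal V(w)$, where
\[
\mathcal E(w)=\int_{I_1}\left(|\nabla_\zeta w|^2+mw_z^2\right),\qquad\mathcal V(w)=\frac1\eps\int_{I_1}m\left(1_{\{\ell+\eps w>0\}}-1_{\{\ell>0\}}\right).
\]
Let $\mathcal V_0(w)=\int_{(-1,1)^2}m(\zeta)w(\zeta,-\sigma\xi)\,d\zeta$. We claim that for all $w\in H^1(I_1)$ and $\tau\ge1$,
\begin{equation}\label{eq:V}
|\mathcal V(w)-\mathcal V_0(w)|\le C\tau^{-1}(1+\|w\|^2).
\end{equation}
Fix $\zeta$, and let $w_0=w(\zeta,-\sigma\xi)$, $a=\sup_z|w|$ and $b=\|w_z\|_{L^2(-1,1)}$. Let $\Theta$ be the integral of $1_{\{\ell+\eps w>0\}}-1_{\{\ell>0\}}$ in $z$. The integrand vanishes unless $|\ell|\le\eps a$, and there $|w-w_0|\le b(\eps a)^{1/2}$. If $\eps a\le1/2$, replacing $w$ by the constant $w_0$ turns $\Theta$ into $\eps w_0$, and changes it by at most $2\eps b(\eps a)^{1/2}$. If $\eps a>1/2$, then $|\Theta/\eps-w_0|\le3a\le6\eps a^2$. In both cases $|\Theta/\eps-w_0|\le C\eps^{1/2}(1+a^2+b^2)$. Integration in $\zeta$ gives \eqref{eq:V}.

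Let $w^*$ minimize $\mathcal E+\mathcal V_0$ with the boundary values of $w$. It is even in $\eta$, it satisfies $\|w^*\|\le C(1+\|w\|)$, and
\begin{equation}\label{eq:wstar}
\cL w^*=\tfrac14\pa_z(m\sgn\ell).
\end{equation}
The minimality of $u$ and \eqref{eq:V} give
\[
\mathcal E(w-w^*)=(\mathcal E+\mathcal V_0)(w)-(\mathcal E+\mathcal V_0)(w^*)\le C\tau^{-1}(1+\|w\|^2).
\]
Hence $\|w-w^*\|\le C\tau^{-1/2}(1+\|w\|)$. If $w$ vanishes on $\pa I_1$, then $\|w^*\|\le C$, and so $\|w\|\le C_3$ for large $\tau$, with $C_3\geq1$ absolute. This proves i), provided $M\ge C_3$. From now on we assume only $\|w\|\le M$.

\textbf{Step 2: A particular solution.} Let $F_k$ be the function $F$ associated with $m_k$, and set
\[
v_R(\zeta,z)=-\frac1{2\pi}\int_1^R\re\big[e^{ikz}F_k(k\zeta)\big]\frac{dk}{k^2}.
\]
We have $\cL[e^{ikz}F_k(k\zeta)]=-k^2me^{ik\ell}$. Hence, with $\Si(x)=\int_0^x t^{-1}\sin t\,dt$,
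\[
\cL v_R=\frac m{2\pi}\int_1^R\cos(k\ell)\,dk=\frac1{2\pi}\pa_z\big(m[\Si(R\ell)-\Si(\ell)]\big).
\]
The functions $v_R$ are uniformly bounded and converge to a function $v$, with $|v-v_R|\le C/R$. Since $\Si$ is bounded, Caccioppoli's inequality bounds them in $H^1(I_1)$. Letting $R\to\infty$ and using \eqref{eq:wstar}, we get $\cL(w^*-v)=m\sin\ell/(2\pi\ell)$. By Lemma \ref{lem:linear}, $\|w^*-v\|_{C^{1,1/2}(I_{1/2})}\le CM$.

\textbf{Step 3: The new slope.} Let $A$ be the first order Taylor polynomial at $0$ of $(w^*-v)+v_{1/\rho}$. By evenness, $A=a_0+a_1\xi+a_2z$. Differentiating $v_{1/\rho}$ at $0$, we find
\begin{equation}\label{eq:slopes}
|a_0|\le CM,\qquad a_1-\sigma a_2=\int_1^{1/\rho}d_1(m_k,\sigma)\frac{dk}k+O(M),\qquad a_2=\int_1^{1/\rho}d_2(m_k,\sigma)\frac{dk}k+O(M).
\end{equation}
In $I_{4\rho}$ the Taylor remainder of $v_{1/\rho}$ is at most $C\int_1^{1/\rho}(k\rho)^{3/2}k^{-2}dk\le C\rho$. Therefore $|w^*-A|\le C\rho+CM\rho^{3/2}$ there. The function $w^*-A$ also solves \eqref{eq:wstar}, so Caccioppoli's inequality gives
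\[
\|\rho^{-1}(w^*-A)(\rho\,\cdot)\|_{H^1(I_2)}\le C_4(1+M\rho^{1/2}),
\]
with $C_4$ absolute and independent of $M$. Fix $M=\max\{C_3,4C_4+2\}$ and $\rho_0=\min\{1/8,M^{-2}\}$. By Step 1, if $\tau$ is large in terms of $\rho$, then
\begin{equation}\label{eq:half}
\|\rho^{-1}(w-A)(\rho\,\cdot)\|_{H^1(I_2)}\le2C_4+1\le M/2 .
\end{equation}
We can write $\tau\ell+A/\tau=\tilde\tau(z-\tilde z+\tilde\sigma\xi)$, where
\[
\tilde\tau=\tau+\frac{a_2}\tau,\qquad\tilde\sigma=\sigma+\frac{a_1-\sigma a_2}{\tau\tilde\tau},\qquad\tilde z=-\frac{a_0}{\tau\tilde\tau}.
\]
For $\tau$ large in terms of $\rho$, we have $|\tilde z|\le\rho$ and $\tau/2\le\tilde\tau\le2\tau$. Part ii) now follows from \eqref{eq:slopes} and \eqref{eq:half}.
\end{proof}

\begin{proof}{Lemma \ref{lem:drift}}
Let $\Gamma_\mu(\zeta)=K_0(\sqrt\mu|\zeta|)/2\pi$ be the fundamental solution of $-\Delta+\mu$. Suppose that $v$ is bounded and $|(-\Delta+m)v|\le a\varpi$. Kato's inequality gives $(-\Delta+\frac12)|v|\le a\varpi$, so $|v|\le a\Gamma_{1/2}*\varpi$. Then $(-\Delta+\frac12)v=O(a\varpi)$, and convolution with $\Gamma_{1/2}$ and its gradient yields
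\begin{equation}\label{eq:res}
|v|+|\nabla v|\le Ca(1+|\zeta|^{1/2}).
\end{equation}
The first assertion follows, because $(-\Delta+m)(F-\hat F)=(m-\hat m)(e^{i\sigma\xi}-\hat F)$.

Now let $m=m^{P,\kappa,t}$, $\mu=e^{2s(t)}$, $B=\mu+\sigma^2$ and $\Gamma=\Gamma_\mu$. Taylor's formula in the strip gives
\[
m=\mu+\kappa m^1+O(\kappa^2\varpi),\qquad m^1=-2\mu\left(s'(t)\log|\zeta|-b'(t)|\theta|\right).
\]
The constant weight $\mu$ has the solution $F^0=\mu e^{i\sigma\xi}/B$, and $|F-F^0|\le C\kappa(1+|\zeta|^{1/2})$ by \eqref{eq:res}. Therefore
\[
(-\Delta+\mu)(F-F^0)=(m-\mu)(e^{i\sigma\xi}-F)=\kappa\frac{\sigma^2}Bm^1e^{i\sigma\xi}+O\big(\kappa^2(|\zeta|+|\zeta|^{-1/2})\big).
\]
We convolve with $\Gamma$ and $\pa_\xi\Gamma$ and evaluate at $0$. The function $F^0$, and the part of $m^1$ that is even in $\xi$, contribute nothing to $\im F(0)$ or $\re\pa_\xi F(0)$. The odd part of $m^1$ is $-2\mu b'(t)(\frac\pi2-|\theta|)$. So, up to $O(\kappa^2)$,
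\begin{align*}
\im F(0)&=-2\kappa b'\frac{\mu\sigma^2}B\int\Gamma\,\big(\tfrac\pi2-|\theta|\big)\sin(\sigma\xi)\,d\zeta,\\
\re\pa_\xi F(0)&=2\kappa b'\frac{\mu\sigma^2}B\int\pa_\xi\Gamma\,\big(\tfrac\pi2-|\theta|\big)\cos(\sigma\xi)\,d\zeta .
\end{align*}
The radial integrals are found by differentiating $\int_0^\infty K_0(ar)\cos(cr)\,dr=\frac\pi2(a^2+c^2)^{-1/2}$ in $c$ and in $a$, at $a=\sqrt\mu$, $c=\sigma\cos\theta$. The two integrals above then equal $\sigma N/4$ and $-\mu N/4$, where
\[
N=2\int_0^\pi\frac{(\frac\pi2-\theta)\cos\theta\,d\theta}{(\mu+\sigma^2\cos^2\theta)^{3/2}}=\frac2B\int_0^\pi\frac{\sin\theta\,d\theta}{(\mu+\sigma^2\cos^2\theta)^{1/2}}=\frac{4\arsinh y}{\sigma B},\qquad y=\frac\sigma{\sqrt\mu}.
\]
The second equality is an integration by parts. Thus, up to $O(\kappa^2)$,
\[
\im F(0)=-2\kappa b'Y(y),\qquad\re\pa_\xi F(0)=-2\kappa b'\frac{\sigma\arsinh y}{(1+y^2)^2}.
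\]
Inserting these in the definitions of $d_1$ and $d_2$ completes the proof.
\end{proof}

\begin{proof}{Lemma \ref{lem:loop}}
The functions $1$, $X$, $yX'$ and $Y$ are linearly independent on $(0,\infty)$. Indeed $yX'=y(1+y^2)^{-3/2}-2Y$, and all but the constant vanish at $0$. So a linear relation would take the form
\[
\left(c_1+(c_1+c_2)y^2\right)\arsinh y=c_3\,y\sqrt{1+y^2}.
\]
The behavior as $y\to\infty$ forces $c_1+c_2=0$, then $c_3=0$, and then $c_1=0$.

Let $\mathcal X(x)=X(e^x)$, $\mathcal Y(x)=Y(e^x)$ and $x_0=\log\frac14$. These functions are analytic, so the vectors $(\mathcal X^{(j)},\mathcal X^{(j+1)},\mathcal Y^{(j)})(x_0)$, $j\ge1$, span $\R^3$. Hence there is an operator $\mathcal D=\sum_{j=1}^Np_j(d/dx)^j$ with
\[
\mathcal D\mathcal X(x_0)=0,\qquad(\mathcal D\mathcal X)'(x_0)=-1,\qquad\mathcal D\mathcal Y(x_0)=-1 .
\]
Fix $\sigma_-<\frac14<\sigma_+$ so close to $\frac14$ that $\mathcal D\mathcal X(\log\sigma_-)>0>\mathcal D\mathcal X(\log\sigma_+)$, and $\mathcal D\mathcal Y<0$ on $[\log\sigma_-,\log\sigma_+]$. For small $\eps>0$ let
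\[
s(t)=-\eps\cos t,\qquad b(t)=\frac{\eps^{N+1}}{2\pi}\sum_{j=1}^Np_j\,(j-1)!\,(2/\eps)^j\sin jt .
\]
Then $\|P\|=O(\eps)$. For smooth $g$, Taylor's formula gives
\[
\int_0^{2\pi}g(x+\eps\cos t)\cos jt\,dt=\frac{2\pi}{j!}(\eps/2)^j\big(g^{(j)}(x)+O(\eps)\big).
\]
Consequently $\int_0^{2\pi}g(x-s)b'\,dt=\eps^{N+1}(\mathcal Dg(x)+O(\eps))$, locally uniformly in $x$. Taking $g=\mathcal X$ and $g=\mathcal Y$ proves the lemma.
\end{proof}

\section{Appendix}

The estimates of Lemma \ref{lem:basic} use only the Lipschitz character of $\Om$. The arguments are standard; see \cite{GG} and Chapter 8 of \cite{GT}.

\begin{proof}{Lemma \ref{lem:basic}}
The open set $U=\Pi^{-1}(B_r(x))$ is invariant under reflection and contains $B_{16\lambda r}(x)$. The reflection is bi-Lipschitz and preserves volume. So the extended function $u$ minimizes $\int(\mathcal A\nabla v\cdot\nabla v+(Q\circ\Pi)1_{\{v>0\}})$ under compactly supported perturbations in $U$, as one sees by comparing on each side of $\pa\Om$ separately. Here $\mathcal A$ is symmetric, equals the identity in $\Om$, and is uniformly elliptic with constants depending on $\Lambda$.

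Let $B_s$ be a ball with closure in $U$. Let $h$ solve $\operatorname{div}(\mathcal A\nabla h)=0$ in $B_s$ with the boundary values of $u$, and let $w=u-h$. Comparing $u$ with $h+\min\{w,k\}$, $k\ge0$, gives
\[
\int_{\{w>k\}}|\nabla w|^2\le Cq^2|\{w>k\}|.
\]
By the Sobolev inequality, $\int(w-k)^+\le Cq|\{w>k\}|^{1+1/n}$. Integrating this differential inequality in $k$, and arguing likewise for $-w$, we obtain
\begin{equation}\label{eq:replace}
|u-h|\le Cqs\ \text{ in }B_s,\qquad\int_{B_s}|\nabla(u-h)|^2\le Cq^2s^n .
\end{equation}
De Giorgi's H\"older estimate for $h$ now gives the oscillation bound in \eqref{eq:a}. Since $s$ can be arbitrarily small, it also gives the continuity of $u$. By \eqref{eq:replace} and Caccioppoli's inequality for $h$, we have for every constant $c$
\[
\int_{B_{s/2}}|\nabla u|^2\le Cs^{-2}\int_{B_s}|u-c|^2+Cq^2s^n .
\]
The Sobolev-Poincar\'e inequality and Gehring's lemma, applied to $|\nabla u|+q$, give the $L^p$ bound in \eqref{eq:a}.

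Small perturbations supported in the open set $\{u\ne0\}$ do not change the sign of $u$. So $u$ solves the equation there. Hence $(\pm u-k)^+$ is a subsolution in $U$ for each $k>0$, and so are the limits $u^\pm$. Testing with even functions gives the assertions made in $\Om$. Local boundedness of subsolutions gives \eqref{eq:b}.

Finally, let $u(x)=0$, and take $B_s=B_{4\lambda r}(x)$ and $M_\pm=\sup_{B_s}u^\pm$. By \eqref{eq:replace}, each function $M_\pm+Cqs\mp h$ is a non-negative solution, and its value at $x$ is at most $M_\pm+2Cqs$. Harnack's inequality gives
\[
\sup_{B_{2\lambda r}(x)}|u|\le C\left(\min\{M_+,M_-\}+qr\right).
\]
We bound $M_\pm$ by the $L^2$ mean of $u^\pm$ on $B_{8\lambda r}(x)$, whose image under $\Pi$ lies in $\bar\Om\cap B_r(x)$. Caccioppoli's inequality then gives \eqref{eq:c}.
\end{proof}

\end{document}
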